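\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\rat}{{\mathrm{rat}}}
\newcommand{\Quad}{{\mathrm{quad}}}
\numberwithin{equation}{section}

\title[Infinitely occurring portraits over quadratic fields]{Infinitely occurring portraits over quadratic fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Doyle and Krumm determined the preperiodic portraits that occur for infinitely many quadratic polynomials over quadratic fields. We give a shorter proof. It can be checked by hand, and it uses none of the earlier determinations of quadratic points on individual dynamical modular curves.
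\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $0$, let $c\in K$, and put $f_c(z)=z^2+c$. A point $z$ is {\bf preperiodic} for $f_c$ if $f_c^{m+n}(z)=f_c^m(z)$ for some $m\ge0$ and $n\ge1$. The least such $m$ and $n$ are its {\bf preperiod} and {\bf eventual period}, and $z$ is {\bf periodic} if $m=0$. A {\bf portrait} is a directed graph with exactly one edge leaving each vertex. The preperiodic points in $K$, with edges $z\to f_c(z)$, form the portrait $G(f_c,K)$. As usual, the fixed point at infinity is left out.

\subsection{Infinitely occurring portraits}
When $K$ is a number field, $G(f_c,K)$ is finite by Northcott's theorem. Poonen \cite{Poo} gave a conjecturally complete list of these portraits over $\bbQ$, and Faber \cite{Fab} decided which occur infinitely often. Portraits over quadratic fields were studied in \cite{DFK,Doy18}, and the analogue of Faber's theorem is due to Doyle and Krumm \cite{DK}. Doyle and Galarraga \cite{DG} have since treated cubic fields by largely computational methods.

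\subsection{Main results}
We use the labels of \cite{DK}. The seventeen portraits below are described in Table~\ref{tab}.
\begin{align*}
&\Gamma_0:=\{\emptyset,\;4(1,1),\;4(2),\;6(1,1),\;6(2),\;6(3),\;8(2,1,1)\};\\
&\Gamma_\rat:=\{\rm 8(1,1)a,\;8(2)a,\;8(4),\;10(3,1,1),\;10(3,2)\};\\
&\Gamma_\Quad:=\{\rm 8(1,1)b,\;8(2)b,\;8(3),\;10(2,1,1)a,\;10(2,1,1)b\};\\
&\Gamma:=\Gamma_0\cup\Gamma_\rat\cup\Gamma_\Quad.
\end{align*}
Our aim is a simpler proof of the following theorem.

\begin{thm}[Doyle--Krumm \cite{DK}]\label{thm:main}
A portrait $\calP$ belongs to $\Gamma$ if and only if there are infinitely many algebraic numbers $c$ such that $G(f_c,K)\cong\calP$ for some quadratic field $K$ containing $c$.
\end{thm}

With a little more work we also recover the two refinements given in \cite{DK}.

\begin{thm}[Doyle--Krumm \cite{DK}]\label{thm:refined}
Let $\calP$ be a portrait.
\begin{enumerate}[\rm(a)]
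\item We have $\calP\in\Gamma\smallsetminus\{\emptyset,6(3)\}$ if and only if infinitely many $c\in\bbQ$ satisfy $G(f_c,\bbQ)\subsetneq G(f_c,K)\cong\calP$ for some quadratic field $K$.
\item We have $\calP\in\Gamma_0\cup\Gamma_\Quad$ if and only if infinitely many $c$ of degree $2$ over $\bbQ$ satisfy $G(f_c,\bbQ(c))\cong\calP$.
\end{enumerate}
\end{thm}

\subsection{Comparison with the earlier proof}
The difficulty in Theorem~\ref{thm:main} is to show that the dynamical modular curve of a portrait outside $\Gamma$ has only finitely many quadratic points. In \cite{DK}, periods $n\ge5$ are divided into the cases $n=5$, $6$, $7$ and $n\ge8$, of which the first three rest on machine computation. For smaller periods, the possible combinations of cycles are quoted from \cite{DFK,Doy18}. Eighteen portraits then remain, and fourteen of them are again settled by quoting the computer-assisted, curve-by-curve work of those two papers.

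We replace all of this by a study of one involution. A curve with finitely many rational points and infinitely many quadratic points has an involution $\sigma$ whose quotient has infinitely many rational points. The existence of $\sigma$ bounds the ramification of any map to a curve of genus $2$, and $\sigma$ descends along any map to an elliptic curve of rank $0$. We show that these two constraints are incompatible with the cusps and branch points of the curve, which can be read off from the dynamics. All periods $n\ge5$ are treated together, and no quadratic points are computed. The only Mordell--Weil groups needed for Theorem~\ref{thm:main} are those of six elliptic curves in Cremona's tables \cite{Cre}.

Several ingredients are borrowed. From \cite{DK} we take the use of the Harris--Silverman theorem with the Castelnuovo--Severi inequality, the function $z+f_c(z)$ (used there, up to a constant, for $n=5$), and the method of Section~\ref{sec:real}. The expansions at the cusps go back to Morton \cite{Mor96}, and Doyle and Poonen \cite{DP} used cusps to show that gonalities tend to infinity. The $2$-adic argument in Lemma~\ref{lem:simple} is of the kind introduced by Gleason and extended by Epstein and Poonen \cite{Eps}. Lemma~\ref{lem:reflection} is a geometric form of \cite[Lem.~2.2]{DFK}.

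\subsection{Outline of the paper}
Section~\ref{sec:dmc} describes the curves, their cusps and their branch points. Section~\ref{sec:inv} gives the two constraints on $\sigma$, and Section~\ref{sec:finite} applies them. Theorems~\ref{thm:main} and~\ref{thm:refined} are deduced in Section~\ref{sec:real}.

\section{Dynamical modular curves}\label{sec:dmc}

From now on $c$ is an indeterminate, $k=\bbQ(c)$, $f=f_c$, and $\Omega\subset\overline k$ is the set of preperiodic points of $f$. Numerical values of $c$ are written $c_0$. By a {\bf quadratic point} of a curve over $\bbQ$ we mean a point of degree at most $2$.

\subsection{Curves associated to portraits}

\begin{defn}
A {\bf generic portrait} is a finite set $S\subset\Omega$ that is stable under $f$ and under $z\mapsto-z$, and contains both fixed points of $f$ or neither. A {\bf leaf} of $S$ is a point with no preimage in $S$. The {\bf dynamical modular curve} $X_S$ is the smooth projective curve with function field $k(S)$. Its {\bf cusps} are the poles of $c$.
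\end{defn}

These are the curves denoted $X_1(\calP)$ in \cite{DK}; see also \cite{Doy19}. We write $S\in\Gamma$ if $S$ is isomorphic to a member of $\Gamma$. Note that the points of preperiod $1$ are the negatives of the periodic points.

\begin{lem}\label{lem:cusps}
Put $c=-t^2$.
\begin{enumerate}[\rm(a)]
\item Every $v\in\Omega$ lies in $\bbQ((1/t))$ and has the form $\pm t+O(1)$. Each word in $\{\pm\}^n$ is the sequence of signs of $z,f(z),\dots,f^{n-1}(z)$ for exactly one root $z$ of $f^n(z)-z$. The polynomials $f^i(z)-f^j(z)$ with $i>j$ are separable.
\item Let $S\neq\emptyset$ be generic. Then $X_S$ is geometrically irreducible and has $\frac12[k(S):k]$ cusps, all rational. At each cusp $c$ has a double pole and each $v\in S$ has a simple pole, and $v$ has no other poles.
\end{enumerate}
\end{lem}

\begin{proof}
The two branches $z\mapsto\pm t(1+z/t^2)^{1/2}$ of $f^{-1}$ are contractions of $t\,\bbQ[[1/t]]$ into the disjoint sets $\pm t+\bbQ[[1/t]]$. The fixed points of their $n$-fold compositions give all $2^n$ roots of $f^n(z)-z$, and applying the branches to these roots gives the rest of $\Omega$. This proves (a). It follows that the completion of $k(S)$ at each cusp is $\bbQ((1/t))$. Since the points of $\Omega$ are integral over $\bbQ[c]$, we get (b).
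\end{proof}

\begin{lem}\label{lem:lift}
Let $\calP$ be a finite portrait. For all but finitely many $c_0\in\overline\bbQ$ the following holds. If $K\ni c_0$ is a number field with $G(f_{c_0},K)\cong\calP$, then $c_0\in c(X_S(K))$ for one of the finitely many generic portraits $S\cong\calP$.
\end{lem}

\begin{proof}
Choose $i>j\ge1$ such that the $i$th and $j$th iterates agree on $\calP$. Every copy of $\calP$ in $\Omega$ lies in the set $Z$ of roots of $f^i-f^j$. For all but finitely many $c_0$, evaluation at a point of $X_Z$ above $c_0$ maps $Z$ bijectively to the roots of $f_{c_0}^i-f_{c_0}^j$. The elements with values in $K$ form a portrait $S\cong\calP$. It is stable under negation, and the two fixed points have sum $1$, so $S$ is generic. Finally, $c$ and $S$ generate $k(S)$, so all but finitely many points of $X_S$ are defined over the field generated by the values of these functions.
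\end{proof}

\subsection{Dynatomic curves}
Let $D(n)$ be the number of points of period $n$ in $\Omega$, so that $\sum_{d\mid n}D(d)=2^n$. If $z$ is such a point, the curve with function field $k(z)$ is the dynatomic curve $X_1(n)$. We use the following classical facts; see also \cite[\S3]{DKO}.

\begin{prop}[Bousch \cite{Bou}, Morton \cite{Mor96,MorG}]\label{prop:dyn}
Let $n\ge1$.
\begin{enumerate}[\rm(a)]
\item Every permutation of the points of period $n$ that commutes with $f$ is induced by an element of $\operatorname{Gal}(\overline k/k)$.
\item The genus $g$ of $X_1(n)$ is given by
\[4(g-1)=(n-3)D(n)-\sum_{d\mid n,\ d<n}\varphi(n/d)\,d\,D(d).\]
\item The map $c:X_1(n)\to\bbP^1$ is branched over $c_0\in\bbC$ exactly when $f_{c_0}$ has a cycle of some length $d\mid n$ whose multiplier is a primitive $(n/d)$th root of unity. If $d<n$, the fiber has exactly $d$ ramification points, each of index $n/d$.
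\end{enumerate}
\end{prop}

By Fatou's theorem, $f_{c_0}$ has at most one cycle whose multiplier is a root of unity \cite[\S10]{Mil}. Hence the curves $X_1(n)$ have pairwise disjoint branch loci in $\bbC$.

\subsection{The portraits in $\Gamma$}\label{sec:table}
Let $\alpha$ be a fixed point of $f$ and $\beta$ a point of period $2$, so that $c=\alpha-\alpha^2=-\beta^2-\beta-1$. The corresponding points of preperiod $1$ are $-\alpha$, $\alpha-1$, $-\beta$ and $\beta+1$. Let $a,a',b,b'$ be preimages of these four points, in this order. Then
\[a^2=\alpha^2-2\alpha,\qquad a'^2=\alpha^2-1,\qquad b^2=\beta^2+1,\qquad b'^2=\beta^2+2\beta+2.\]
Let $z_n$ denote a point of period $n$. Each portrait in Table~\ref{tab} is the smallest generic portrait containing the listed points. Models for all these curves are given by Walde--Russo \cite{WR}, Poonen \cite[\S\S2--4]{Poo} and, for $8(4)$, Morton \cite{Mor98}, and the table records what we need from them. In particular, each curve of genus $1$ has only four or five rational points, four of which are cusps. The models also show that
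\begin{equation}\label{eq:double}
\text{for $S\in\Gamma\smallsetminus\{\emptyset,6(3)\}$, the field $k(S)$ is quadratic over a field $\bbQ(x)$ containing $c$.}
\end{equation}

\begin{table}[ht]
\caption{The portraits in $\Gamma$ and their curves.}\label{tab}
\centering
\begin{tabular}{|l|l|c|l|}
\hline
$S$ & Generated by & $[k(S):k]$ & $X_S$\\ \hline
$\emptyset$ & & 1 & $\bbP^1$\\
4(1,1) & $\alpha$ & 2 & $\bbP^1$\\
4(2) & $\beta$ & 2 & $\bbP^1$\\
6(1,1) & $a$ & 4 & $\bbP^1$\\
6(2) & $b$ & 4 & $\bbP^1$\\
8(2,1,1) & $\alpha,\beta$ & 4 & $\bbP^1$\\
6(3) & $z_3$ & 6 & $\bbP^1$\\ \hline
8(1,1)a & $a,a'$ & 8 & 24A4, four rational points\\
8(2)a & $b,b'$ & 8 & 40A3, four rational points\\
10(2,1,1)a & $b,\alpha$ & 8 & 17A4, four rational points\\
10(2,1,1)b & $a,\beta$ & 8 & 15A8, four rational points\\
8(1,1)b & a preimage of $a$ & 8 & 11A3, five rational points\\
8(2)b & a preimage of $b$ & 8 & 11A3, five rational points\\ \hline
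8(3) & a preimage of $-z_3$ & 12 & genus 2\\
10(3,1,1) & $z_3,\alpha$ & 12 & genus 2\\
10(3,2) & $z_3,\beta$ & 12 & genus 2\\
8(4) & $z_4$ & 12 & genus 2\\ \hline
\end{tabular}
\end{table}

The parametrization of $3$-cycles \cite[Thm.~1]{Poo} says that $k(z_3)=\bbQ(x)$, where $x=z_3+f(z_3)$, and it can be written as
\begin{equation}\label{eq:rho}
-7-4c=\rho(x)^2,\qquad \rho(x):=x-\frac1x-\frac1{x+1}=1+2\bigl(z_3+f(z_3)+f^2(z_3)\bigr).
\end{equation}
Put $\gamma_1=\frac14$, $\gamma_2=-\frac34$ and $\gamma_3=-\frac74$. For $j=1,2,3$, the field $k(z_j)$ contains $\sqrt{\gamma_j-c}$, namely $\alpha-\frac12$, $\beta+\frac12$ or $\frac12\rho(x)$.

\subsection{Branch points}
Adjoining a preimage of a leaf $v$ means adjoining $\sqrt{v-c}$. The next lemma locates the branch points of this double cover, and of the one given by $\sqrt{\gamma_j-c}$.

\begin{lem}\label{lem:simple}
Let $S$ be a generic portrait.
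\begin{enumerate}[\rm(a)]
\item If $j\le3$ and $S$ has no $j$-cycle, then all zeros of $\gamma_j-c$ on $X_S$ are simple.
\item Let $v$ be a leaf of $S$, with preperiod $m$ and eventual period $n$. If $v-c$ has a multiple zero at $P\in X_S$, then $S$ has a point of preperiod at least $2$, the point $0$ has period $n$ for $f_{c(P)}$, and $n\mid m$.
\end{enumerate}
\end{lem}

\begin{proof}
The field $k(S)$ is obtained from the field generated by the periodic points of $S$ by adjoining, one at a time, points $w=\sqrt{f(w)-c}$ of preperiod at least $2$. Away from the cusps, such an extension ramifies only where $w$ vanishes. Note also that if $0$ is preperiodic for $f_{c_0}$, then $c_0$ is a root of a monic polynomial $f^i(0)-f^l(0)\in\bbZ[c]$, hence is an algebraic integer.

(a) Since $X_1(j)$ is branched over $\gamma_j$, no other $X_1(n)$ is. Since $\gamma_j$ is not an algebraic integer, no $w$ vanishes above it. So $c$ is unramified above $\gamma_j$.

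(b) Let $c_0=c(P)$. As $f_{c_0}(0)=v(P)$ is preperiodic, $c_0$ and all periodic points of $f_{c_0}$ are algebraic integers. Fix a prime $\frakp$ of $\overline\bbQ$ above $2$. Congruences below are between values at $c_0$, modulo $\frakp$. For every $l\ge1$ we have $\partial_zf^l\equiv0$ and $\partial_cf^l\equiv1$ at integral points. Hence $f_{c_0}^l(z)-z$ has simple roots. The periodic points $y\in\Omega$ are therefore analytic functions of $c$ near $c_0$ with distinct values at $c_0$, and implicit differentiation gives $y'\equiv1$.

Write $f^{m-1}(v)=-f(y)$ with $y$ of period $n$, and put $q=f^{m-1}(0)\in\bbZ[c]$. In $\bbZ[c,v]$, the function $v-c$ divides
\[H:=f^{m-1}(c)-f^{m-1}(v)=q^2+y^2+2c.\]
Since $H(c_0)=0$, we have $q\equiv y$. Also $q=0$ or $q'\equiv1$. Thus
\[\tfrac12H'=qq'+yy'+1\equiv q+y+1\equiv1,\]
and $H$ has a simple zero as a function of $c$. So $c$ must be ramified at $P$, and therefore $w(P)=0$ for some $w\in S$ of preperiod at least $2$.

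The points $f(w)$ and $v$ agree at $P$, and they are distinct because $v$ is a leaf. Their high iterates are periodic and agree at $P$, so are equal. Just before the two orbits merge, we have $f^{l+1}(w)=-f^l(v)$ for some $l\ge0$. Both sides then vanish at $P$, so $0$ is periodic for $f_{c_0}$. Now $f_{c_0}^m(0)=-f(y)(P)$ and $f(y)(P)$ are periodic points with the same image. They are therefore equal, and both are $0$. Thus $0$ has period $n$, and $n\mid m$.
\end{proof}

\section{Some properties of involutions of curves}\label{sec:inv}

In this section $X$ is a smooth, projective, geometrically irreducible curve over $\bbQ$. Call an involution $\sigma$ of $X$ {\bf good} if it is defined over $\bbQ$ and $X/\sigma$ has infinitely many rational points. By Faltings' theorem, $X/\sigma$ then has genus at most $1$. We use the theorem of Harris and Silverman \cite{HS} in the following form over $\bbQ$.

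\begin{thm}[{\cite[Thm.~1.2(1)]{KV}}]\label{thm:HS}
If $X$ has finitely many rational points and infinitely many quadratic points, then $X$ is a double cover, over $\bbQ$, of $\bbP^1$ or of an elliptic curve of positive rank. In particular, $X$ has a good involution.
\end{thm}

\begin{lem}\label{lem:CS}
Let $\sigma$ be a good involution of $X$.
\begin{enumerate}[\rm(a)]
\item If $h\in\bbQ(X)$ is not fixed by $\sigma$, then $g(X)\le\deg h+1$.
\item If $X\to X'$ is a map of degree $m$ over $\bbQ$ to a curve of genus $2$, then its ramification divisor has degree at most $4m$.
\end{enumerate}
\end{lem}

\begin{proof}
A subfield of $\bbQ(X)$ that is not fixed pointwise by $\sigma$ generates $\bbQ(X)$ together with $\bbQ(X/\sigma)$. If it has index $m$ and genus $g'$, then the Castelnuovo--Severi inequality \cite[Thm.~3.11.3]{Sti} gives
\[g(X)\le mg'+2g(X/\sigma)+(m-1)\le m(g'+1)+1.\]
This proves (a). In (b), $\sigma$ cannot fix $\bbQ(X')$ pointwise, since $g(X/\sigma)\le1$. So $2g(X)-2\le6m$, and the Riemann--Hurwitz formula finishes the proof.
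\end{proof}

\begin{lem}\label{lem:reflection}
Let $\sigma$ be a good involution of $X$, and let $\pi:X\to E$ be a nonconstant map over $\bbQ$ to an elliptic curve with $E(\bbQ)$ finite. Then $\sigma$ preserves the subfield $\bbQ(E)$, and acts on $E$ as a reflection $P\mapsto Q-P$ with $Q\in E(\bbQ)$.
\end{lem}

\begin{proof}
The map $\pi+\pi\circ\sigma$ factors through $X/\sigma$ and sends its infinitely many rational points into the finite set $E(\bbQ)$. It is therefore a constant $Q\in E(\bbQ)$.
\end{proof}

\section{Curves with infinitely many quadratic points}\label{sec:finite}

This section proves the following theorem.

\begin{thm}\label{thm:curves}
For a generic portrait $S$, the set of quadratic points of $X_S$ is infinite exactly when $S\in\Gamma$.
\end{thm}

The curves in Table~\ref{tab} are double covers of $\bbP^1$, so they have infinitely many quadratic points. The converse is the content of Propositions~\ref{prop:five}, \ref{prop:threefour} and~\ref{prop:onetwo}. In each case we show that $X_S$ covers a curve $X$ with no good involution. This $X$ has genus at least $2$ or covers an elliptic curve of rank $0$, so $X(\bbQ)$ is finite. By Theorem~\ref{thm:HS}, $X$ and hence $X_S$ then have finitely many quadratic points. Throughout, $\sigma$ denotes a supposed good involution of $X$.

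\subsection{Periods at least $5$}

\begin{prop}\label{prop:five}
If $S$ has a cycle of length $n\ge5$, then $X_S$ has finitely many quadratic points.
\end{prop}

\begin{proof}
Take $X=X_1(n)$, with function field $k(z)$ and genus $g$. Put $h_0=z+f(z)$ and $h_1=f(z)+f^2(z)$; coordinates of this kind appear in \cite{Erk}. From
\[0\ne h_1-h_0=(1+h_0)\,(f(z)-z)\]
we see that $\bbQ(h_0,h_1)$ contains $z$, $f(z)$ and $c$. So $\sigma$ moves $h_0$ or $h_1$. By Lemma~\ref{lem:cusps}, each cusp corresponds to two nonconstant words of length $n$. The function $h_i$ has a simple pole there if the signs of $f^i(z)$ and $f^{i+1}(z)$ agree, and is finite otherwise. Thus $\deg h_i\le\frac12(2^{n-1}-2)$, and Lemma~\ref{lem:CS}(a) gives $g\le2^{n-2}$.

This contradicts Proposition~\ref{prop:dyn}(b). Indeed, $g=14$ for $n=5$ and $g=34$ for $n=6$. For $n\ge7$, put $\varepsilon=2^n-D(n)\le\sum_{d\le n/2}2^d\le2^{n-2}$. Then
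\[4(g-1)\ge(n-3)(2^n-\varepsilon)-n\varepsilon\ge(2n-9)2^{n-2}>2^n.\qedhere\]
\end{proof}

\subsection{Periods $3$ and $4$}
We begin with two $3$-cycles. This curve was studied by Morton \cite{Mor92} and Doyle \cite{Doy18}. We need only an elliptic quotient of it, for which no novelty is claimed.

\begin{lem}\label{lem:33}
If $z,z'\in\Omega$ lie in different $3$-cycles, then the curve $X$ with function field $k(z,z')$ has finitely many quadratic points.
\end{lem}

\begin{proof}
By \eqref{eq:rho}, the two cycles give the two square roots of $-7-4c$. So $k(z,z')=\bbQ(x,y)$ with $\rho(x)+\rho(y)=0$. This curve of bidegree $(3,3)$ in $\bbP^1\times\bbP^1$ is a model of $X$, because $x$ and $y$ have degree $3$ on $X$ by Proposition~\ref{prop:dyn}(a). Let $\iota$ exchange $x$ and $y$. In terms of $p=x+y$ and $q=xy$, the quotient $X/\iota$ is
\[pq^2+(p+1)(p-2)q-p(p+1)=0.\]
The discriminant in $q$ is $(p+1)(p^3+p^2+4)$. Putting $U=1/(p+1)$ gives the model $V^2=4U^3+(U-1)^2$. This is the curve 14A4, which has rank $0$ \cite{Cre}. Hence $\sigma\neq\iota$, and by Lemma~\ref{lem:reflection} $\sigma$ commutes with $\iota$.

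At a fixed point of $\iota$ we have $x=y$, so $\rho(x)$ is $0$ or $\infty$. The numerator $x^3+x^2-2x-1$ of $\rho$ has no rational root. The poles $0,-1,\infty$ of $\rho$ are simple, so the corresponding diagonal points are smooth points of the model. Thus $\iota$ has exactly three rational fixed points. The involution $\sigma$ permutes them, so it fixes one of them. But a finite group of automorphisms fixing a point is cyclic, so $\sigma=\iota$, a contradiction.
\end{proof}

\begin{prop}\label{prop:threefour}
If $S\notin\Gamma$ and the longest cycle of $S$ has length $3$ or $4$, then $X_S$ has finitely many quadratic points.
\end{prop}

\begin{proof}
Suppose first that $z,z'\in S$ lie in different $4$-cycles, and let $X\to X_1(4)$ correspond to $k(z,z')/k(z)$. By Proposition~\ref{prop:dyn}(a) this map has degree $8$, the conjugates of $z'$ being the points of period $4$ outside the cycle of $z$. For $c_0=\frac14\pm\frac i2$, the fixed point $\pm\frac i2$ has multiplier $\pm i$. So each of these two fibers of $X_1(4)$ consists of one point of index $4$ and eight unramified points. Near any of the sixteen unramified points, the cycle of $z$ consists of single-valued functions of $c$, so the four ramified branches are among the conjugates of $z'$. Hence $X\to X_1(4)$ has ramification of degree at least $16\cdot3>4\cdot8$, contrary to Lemma~\ref{lem:CS}(b).

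By this and Lemma~\ref{lem:33}, we may assume that $S$ has at most one $3$-cycle and at most one $4$-cycle. If $S$ has a $4$-cycle, it contains a copy $S_0$ of $8(4)$. If not, it properly contains $6(3)$, and so contains a copy $S_0$ of $8(3)$, $10(3,1,1)$ or $10(3,2)$. As $S\neq S_0$, the field $k(S)$ contains $\sqrt{v-c}$, where either $v$ is a leaf of $S_0$, or $v=\gamma_j$ and $S_0$ has no $j$-cycle. The function $v-c$ has degree $12$ on the genus $2$ curve $X_{S_0}$. Its zeros are simple by Lemma~\ref{lem:simple}, because only $8(3)$ has points of preperiod at least $2$, and its leaves have $n=3$ and $m\in\{1,2\}$. So $\sqrt{v-c}$ defines a double cover $X\to X_{S_0}$ with $12>4\cdot2$ branch points, again contrary to Lemma~\ref{lem:CS}(b).
\end{proof}

\subsection{Periods $1$ and $2$}
A generic portrait whose cycles have length at most $2$ is built from $\emptyset$ in {\bf steps}. A step adjoins the fixed points and their negatives, or the $2$-cycle and its negatives, or the two preimages of a leaf. It extends the function field by $\sqrt{v-c}$, where $v$ is $\gamma_1$, $\gamma_2$ or the leaf. The portraits reached in at most three steps are the twelve of degrees $1$, $2$, $4$ and $8$ in Table~\ref{tab}. The next two lemmas deal with a fourth step.

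\begin{lem}\label{lem:chain}
Let $u$ be a preimage of $a$ or of $b$. Then the curve $X$ with function field $k(u,\sqrt{u-c})$ has no good involution.
\end{lem}

\begin{proof}
The curve $E$ with function field $k(u)$ is 11A3. Its involution $\iota:u\mapsto-u$ permutes the four cusps, and so fixes the fifth rational point. Take that point as origin. Then $\iota=[-1]$, and the cusps are the nonzero elements of $E(\bbQ)\cong\bbZ/5\bbZ$, so their sum is $0$. The function $u$ has degree $4$ and vanishes at the four fixed points of $\iota$, so these are its zeros and they are simple.

The function $u-c$ has double poles at the cusps, hence eight zeros, whose sum is $0$. They are simple. Indeed, by Lemma~\ref{lem:simple}(b) with $m=3$, a multiple zero would have $n=1$ and $c=u=0$. At such a point $u$ has order $1$, while $c$ has even order because it is fixed by $\iota$.

These eight points form the branch locus $B$ of $X\to E$. So $B$ is preserved by the reflection $P\mapsto Q-P$ of Lemma~\ref{lem:reflection}. Summing over $B$ gives $8Q=0$, so $Q=0$ and $\iota(B)=B$. Then $u=c=-u$ on $B$, which gives $u$ eight zeros, a contradiction.
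\end{proof}

\begin{lem}\label{lem:two}
Let $S_0$ be a copy of $6(1,1)$, $6(2)$ or $8(2,1,1)$, and let $L=k(S_0)$. Let $r=v-c$ and $r'=v'-c$ correspond to two different steps from $S_0$. Then the curve $X$ with function field $L(\sqrt r,\sqrt{r'})$ has no good involution.
\end{lem}

\begin{proof}
The curve $X_{S_0}$ is the conic $\xi^2-\eta^2=1$, with its two cusps at infinity:
\[
\begin{array}{l|l|l}
S_0&(\xi,\eta)&\text{possible }v,v'\\ \hline
6(1,1)&(\alpha-1,\ a)&a,\ -a,\ \alpha-1,\ -3/4\\
6(2)&(b,\ \beta)&b,\ -b,\ \beta+1,\ 1/4\\
8(2,1,1)&(\alpha-1/2,\ \beta+1/2)&-\alpha,\ \alpha-1,\ -\beta,\ \beta+1
\end{array}
\]
Both $L(\sqrt r)$ and $L(\sqrt{r'})$ are fields of genus $1$ from Table~\ref{tab}. So $r$ and $r'$, which have double poles at the cusps, have four simple zeros each. The pair $v,v'$ is of one of three kinds.
\begin{enumerate}[(1)]
\item The difference $r-r'=v-v'$ is $\pm\xi\pm\eta$ plus a constant. It then has degree $1$.
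\item Both $v$ and $v'$ lie in $\bbQ+\bbQ a$, or both lie in $\bbQ+\bbQ b$. Then the ring $\bbQ[r,r']$ contains $a$, $c$ and $\alpha=-f(a)$, or else $b$, $c$ and $\beta=-f(b)$. So it contains $\xi$ and $\eta$.
\item Both lie in $\bbQ+\bbQ\theta$, where $\theta$ is $\alpha$ or $\beta$. Then $\bbQ(X)=\bbQ(\theta,\sqrt{q_1},\sqrt{q_2},\sqrt{q_3})$, where the $q_i$, which include $r$ and $r'$, are the pairwise coprime quadratics
\[\alpha^2-2\alpha,\ \ \alpha^2-1,\ \ \alpha^2-\alpha-\tfrac34\qquad\text{or}\qquad\beta^2+1,\ \ \beta^2+2\beta+2,\ \ \beta^2+\beta+\tfrac54.\]
\end{enumerate}
In every case $r$ and $r'$ have at most one common zero. Thus $L(\sqrt r)\ne L(\sqrt{r'})$, and $L(\sqrt{rr'})$ has genus at least $2$.

We claim that $\sigma$ fixes $r$ and $r'$. By Lemma~\ref{lem:reflection} it preserves $L(\sqrt r)$ and $L(\sqrt{r'})$, hence also their intersection $L$. It therefore permutes the zeros of $r$, which are the branch points of $L(\sqrt r)/L$. It also permutes the two cusps. Indeed, they are the only points of $X_{S_0}$ with two rational preimages in this double cover, since the cover has at most five rational points. Hence $\sigma(r)=\lambda r$ with $\lambda\in\bbQ$. Now $\lambda^2=1$ because $\sigma^2=1$, and $\lambda$ is a square in $L(\sqrt r)$, so $\lambda=1$. The same argument applies to $r'$.

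In cases (1) and (2) we have $L=\bbQ(r,r')$. The fixed field of $\sigma$ is then $L(\sqrt r)$, $L(\sqrt{r'})$ or $L(\sqrt{rr'})$. Each of these curves has finitely many rational points, so $\sigma$ is not good.

In case (3), $\sigma$ fixes $\theta$ and multiplies each $\sqrt{q_i}$ by a sign. Two of the three signs agree, so $\sigma$ fixes pointwise a field $\bbQ(\theta,\sqrt{q_iq_j})$ of genus $1$. But $\bbQ(\theta,\sqrt{q_i},\sqrt{q_j})$ is one of the genus $1$ fields of Table~\ref{tab}. So $\sigma$ acts on it as a reflection, whose fixed field has genus $0$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:onetwo}
If $S\notin\Gamma$ and all cycles of $S$ have length at most $2$, then $X_S$ has finitely many quadratic points.
\end{prop}

\begin{proof}
We may assume that $S$ is reached in exactly four steps. Each step depends directly on at most one other, namely the step that created its leaf. If the four steps form a chain, Lemma~\ref{lem:chain} applies. Otherwise there are two steps on which no other depends. These can be taken last, and Lemma~\ref{lem:two} applies.
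\end{proof}

This completes the proof of Theorem~\ref{thm:curves}.

\section{Portraits realized infinitely often}\label{sec:real}

It remains to specialize a portrait in $\Gamma$ without gaining preperiodic points. As in \cite{DK}, we combine two standard facts. The first is Hilbert's irreducibility theorem \cite[Ch.~9, \S2]{Lan}: if $N/\bbQ(x)$ is a finite Galois extension and $p$ is a prime, then the $x_0\in\bbQ$ for which the place $x=x_0$ is inert in $N$ are dense in $\bbQ_p$. The second is a bound on periods at a prime of good reduction.

\begin{prop}[{\cite{Pez}, \cite[Thms.~2.21 and 2.28]{Sil}}]\label{prop:period}
For each prime $p$ there is a number $B(p)$ with the following property. If $K$ is a quadratic field and $c_0\in K$ is integral at some prime above $p$, then every cycle of $G(f_{c_0},K)$ has length at most $B(p)$.
\end{prop}

\subsection{Specialization}
For a generic portrait $S$, let $T(S,p)$ be the finite set of points of $\Omega\smallsetminus S$ that map into $S$ or are periodic of period at most $B(p)$. Suppose that $c$ specializes to a number $c_0$ as in Proposition~\ref{prop:period}, and that $S$ specializes into $K$. The orbit of any further point of $G(f_{c_0},K)$ either enters the image of $S$ or ends in a new cycle. Therefore
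\begin{equation}\label{eq:test}
\text{$G(f_{c_0},K)$ is the image of $S$, unless a point of $T(S,p)$ specializes into $K$.}
\end{equation}

\begin{prop}\label{prop:special}
Let $S\in\Gamma$, let $M$ be $k(S)$ or $k(S)(i)$, and let $x\in M$ satisfy $[M:\bbQ(x)]=2$. Then infinitely many places of $M$ have the following properties.
\begin{enumerate}[\rm(a)]
\item The residue field is a quadratic field $K$, the value $c_0$ of $c$ is finite, and specialization is an isomorphism $S\to G(f_{c_0},K)$.
\item An element of $S\cup\{c\}$ has a rational value if and only if it lies in $\bbQ(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $M\cap\Omega=S$. By Lemma~\ref{lem:cusps}(a), $M\cap\Omega\subset k(S)$. An extra point would therefore give a generic portrait $S'\supsetneq S$ with $k(S')=k(S)$, and Theorem~\ref{thm:curves} would give $S'\in\Gamma$. But no portrait in Table~\ref{tab} properly contains another of the same degree.

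Choose $x_1\in\bbQ$ and a prime $p$ such that the coefficients of the minimal polynomial of $c$ over $\bbQ(x)$ are finite and $p$-integral at $x_1$. They remain so on a $p$-adic neighborhood of $x_1$. Let $W=S\cup T(S,p)\cup\{c\}$, and let $N$ be a finite Galois extension of $\bbQ(x)$ containing $M$ and $W$. Infinitely many rational $x_0$ in the neighborhood are inert in $N$. After discarding finitely many, we may assume that all conjugates of elements of $W$ have finite and distinct values above $x_0$.

For such an $x_0$, specialization identifies $\operatorname{Gal}(N/\bbQ(x))$ with the Galois group of the residue field of $N$. So the residue field $K$ of $M$ is quadratic. Moreover, an element of $W$ has its value in $K$ exactly when it lies in $M$, and in $\bbQ$ exactly when it lies in $\bbQ(x)$. Since $T(S,p)\cap M=\emptyset$, the result follows from \eqref{eq:test}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:refined}}

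\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\calP$ occurs for infinitely many parameters. By Lemma~\ref{lem:lift}, $X_S$ has infinitely many quadratic points for some generic $S\cong\calP$. So $\calP\in\Gamma$ by Theorem~\ref{thm:curves}.

Conversely, let $S\in\Gamma$. If $S$ is $\emptyset$ or $6(3)$, write $k(S)=\bbQ(x)$ and apply Proposition~\ref{prop:special} with $M=k(S)(i)$. Otherwise apply it with $M=k(S)$ and $x$ as in \eqref{eq:double}. Since $c$ takes each value at only finitely many places, we obtain infinitely many $c_0$.
\end{proof}

The refinements need two further published facts. The curves for $8(4)$, $10(3,1,1)$ and $10(3,2)$ are the classical modular curves $X_1^{\rm ell}(N)$ with $N=16,18,13$ \cite{Mor98,Poo}, and their Jacobians have finitely many rational points (see \cite[\S2]{DFK}). The curve for $8(3)$ is
\[X:\quad y^2=x^6-2x^4+2x^3+5x^2+2x+1,\]
with $c$ given by \eqref{eq:rho}, and its Jacobian $J$ has $J(\bbQ)\cong\bbZ$ \cite[Prop.~1]{Poo}.

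\begin{proof}[Proof of Theorem~\ref{thm:refined}]
By Theorem~\ref{thm:main} we may assume that $\calP\cong S\in\Gamma$.

(a) If $S$ is not $\emptyset$ or $6(3)$, take $x$ as in \eqref{eq:double}. Then $c\in\bbQ(x)$ and $S\not\subset\bbQ(x)$, so Proposition~\ref{prop:special} gives the required parameters. Conversely, any such parameter makes $\operatorname{Gal}(K/\bbQ)$ act on $\calP$ by an automorphism of order $2$, and neither $\emptyset$ nor $6(3)$ has one.

(b) Let $S\in\Gamma_\rat$. By Lemma~\ref{lem:lift}, it suffices to show that $c(P)\in\bbQ$ for all but finitely many points $P\in X_S$ of degree $2$. Let $\overline P$ be the conjugate of $P$. For $\rm 8(1,1)a$ and $\rm 8(2)a$, the extension $k(S)/k$ is Galois of degree $8$, while $X_S$ has just eight automorphisms $P\mapsto Q\pm P$ over $\bbQ$. So all of them fix $c$. As $\overline P=Q-P$ for some rational $Q$, we get $c(\overline P)=c(P)$. For the three curves of genus $2$, the Jacobian has finitely many rational points, so $P+\overline P$ is canonical for all but finitely many $P$. Then $c(P)\in\bbQ$ by \eqref{eq:double}.

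Next let $S\in\Gamma_0\cup\Gamma_\Quad$ be different from $8(3)$. By Proposition~\ref{prop:special}, it suffices to find an involution of $X_S$ over $\bbQ$ that has quotient $\bbP^1$ and does not fix $c$. The automorphisms fixing $c$ form a group that acts faithfully on the portrait $k(S)\cap\Omega=S$. In genus $0$ there are infinitely many involutions to choose from. In genus $1$ there are at least four reflections, while $S$ has at most three nontrivial automorphisms.

Finally let $S$ be $8(3)$, and let $P_0=(1,3)\in X(\bbQ)$. By \eqref{eq:rho}, $c(P_0)=-29/16$ and $c$ is unramified at $P_0$. So $c$ is injective and $3$-integral on a neighborhood of $P_0$ in $X(\overline\bbQ_3)$. The class $\delta=[2P_0-K_X]$ is nonzero, hence of infinite order. As $J(\bbQ_3)$ is compact, a sequence of distinct multiples of $\delta$ converges to $\delta$. The map $\operatorname{Sym}^2X\to J$, $P+P'\mapsto[P+P'-K_X]$, is an isomorphism over $J\smallsetminus\{0\}$. We thus get infinitely many rational divisors $P+P'$ supported in the neighborhood. Since $X(\bbQ)$ is finite, almost all of them are pairs of conjugate points of degree $2$, and then $c(P)\ne c(P')$ shows that $\bbQ(c(P))=\bbQ(P)$. No portrait properly containing $S$ lies in $\Gamma$. So by Theorem~\ref{thm:curves}, a point of $T(S,3)$ specializes into $\bbQ(P)$ for only finitely many of these $P$. By \eqref{eq:test}, almost all of them satisfy $G(f_{c(P)},\bbQ(P))\cong S$.
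\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} T.~Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, thesis, Universit\'e de Paris-Sud, 1992.

\bibitem{Cre} J.~E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{Doy18} J.~R. Doyle, \emph{Preperiodic points for quadratic polynomials with small cycles over quadratic fields}, Math. Z. \textbf{289} (2018), 729--786.

\bibitem{Doy19} J.~R. Doyle, \emph{Dynamical modular curves for quadratic polynomial maps}, Trans. Amer. Math. Soc. \textbf{371} (2019), 5655--5685.

\bibitem{DFK} J.~R. Doyle, X.~Faber, and D.~Krumm, \emph{Preperiodic points for quadratic polynomials over quadratic fields}, New York J. Math. \textbf{20} (2014), 507--605.

\bibitem{DG} J.~R. Doyle and A.~Galarraga, \emph{Cubic points on dynamical modular curves}, arXiv:2511.11491.

\bibitem{DKO} J.~R. Doyle, H.~Krieger, A.~Obus, R.~Pries, S.~Rubinstein-Salzedo, and L.~West, \emph{Reduction of dynatomic curves}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2717--2768.

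\bibitem{DK} J.~R. Doyle and D.~Krumm, \emph{Quadratic points on dynamical modular curves}, arXiv:2301.00510.

\bibitem{DP} J.~R. Doyle and B.~Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. \textbf{156} (2020), 733--743.

\bibitem{Eps} A.~Epstein, \emph{Integrality and rigidity for postcritically finite polynomials}, with an appendix by A.~Epstein and B.~Poonen, Bull. Lond. Math. Soc. \textbf{44} (2012), 39--46.

\bibitem{Erk} T.~Erkama, \emph{Periodic orbits of quadratic polynomials}, Bull. London Math. Soc. \textbf{38} (2006), 804--814.

\bibitem{Fab} X.~Faber, \emph{Benedetto's trick and existence of rational preperiodic structures for quadratic polynomials}, Proc. Amer. Math. Soc. \textbf{143} (2015), 685--694.

\bibitem{HS} J.~Harris and J.~H. Silverman, \emph{Bielliptic curves and symmetric products}, Proc. Amer. Math. Soc. \textbf{112} (1991), 347--356.

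\bibitem{KV} B.~Kadets and I.~Vogt, \emph{Subspace configurations and low degree points on curves}, Adv. Math. \textbf{460} (2025); arXiv:2208.01067.

\bibitem{Lan} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{Mil} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem{Mor92} P.~Morton, \emph{Arithmetic properties of periodic points of quadratic maps}, Acta Arith. \textbf{62} (1992), 343--372.

\bibitem{Mor96} P.~Morton, \emph{On certain algebraic curves related to polynomial maps}, Compositio Math. \textbf{103} (1996), 319--350.

\bibitem{Mor98} P.~Morton, \emph{Arithmetic properties of periodic points of quadratic maps, II}, Acta Arith. \textbf{87} (1998), 89--102.

\bibitem{MorG} P.~Morton, \emph{Galois groups of periodic points}, J. Algebra \textbf{201} (1998), 401--428.

\bibitem{Pez} T.~Pezda, \emph{Polynomial cycles in certain local domains}, Acta Arith. \textbf{66} (1994), 11--22.

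\bibitem{Poo} B.~Poonen, \emph{The classification of rational preperiodic points of quadratic polynomials over $\bbQ$: a refined conjecture}, Math. Z. \textbf{228} (1998), 11--29.

\bibitem{Sil} J.~H. Silverman, \emph{The arithmetic of dynamical systems}, Springer, 2007.

\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.

\bibitem{WR} R.~Walde and P.~Russo, \emph{Rational periodic points of the quadratic function $Q_c(x)=x^2+c$}, Amer. Math. Monthly \textbf{101} (1994), 318--331.

\end{thebibliography}
\end{document}
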